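\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{construction}[theorem]{Construction}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\numberwithin{equation}{section}

\def\C{\mathbb C}
\def\R{\mathbb R}
\def\T{\mathbb T}
\def\Z{\mathbb Z}
\def\sK{\mathcal K}
\def\phi{\varphi}
\newcommand{\cF}{\mathcal F}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\zk}{\mathcal Z_{\mathcal K}}
\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\trop}{trop}
\DeclareMathOperator{\trdeg}{trdeg}

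\begin{document}

\title{Analytic subsets of complex moment-angle manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A complex moment-angle manifold $\cZ$ is a compact, usually
non-K\"ahler, manifold built from a complete simplicial fan and a
complex structure on the space of linear relations between its
generators. Panov, Ustinovskiy and Verbitsky showed that $\cZ$ has
only coordinate subvarieties of positive dimension if the fan is
weakly normal and the data are generic.

We describe all analytic subsets of $\cZ$, for every fan and every
choice of the data, in terms of algebraic subvarieties of
semiabelian varieties subject to a polyhedral condition. It follows
that $\cZ$ has only coordinate subvarieties if and only if the
space of relations lies in no rational hyperplane and the closed
orbits, which are compact complex tori, have no proper subvarieties
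of positive dimension. We also determine the Fujiki class
$\mathcal C$ subvarieties and the field of meromorphic functions of
every~$\cZ$. The classification holds for all compact complex
manifolds with a maximal torus action.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{Non-algebraic manifolds and their subvarieties}
There are few non-algebraic compact complex manifolds whose
analytic subsets are all known. Complex tori are the model case. A
very general torus has no proper analytic subsets of positive
dimension. In an arbitrary torus, by a theorem of
Ueno~\cite[Theorem~10.9]{ueno}, an irreducible analytic subset
becomes algebraic after division by its stabiliser. Diagonal Hopf
manifolds show a second pattern: in the generic case, their only
irreducible subvarieties of positive dimension are the images of
coordinate subspaces.

Tori, diagonal Hopf manifolds and Calabi--Eckmann manifolds all
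belong to the family of \emph{complex moment-angle
manifolds}~\cite{bo-me,pa-us,tamb}. One starts from a complete
simplicial fan $\Sigma$ in $N_\R\cong\R^n$, given by a simplicial
complex $\sK$ on $\{1,\ldots,m\}$ and vectors $a_1,\ldots,a_m$,
where $m-n=2\ell>0$. Let $A\colon\R^m\to N_\R$ send $e_j$ to~$a_j$.
A complex structure $J$ on $\Ker A$ defines a subgroup
$C\cong\C^\ell$ of $(\C^\times)^m$, and the manifold is the quotient
$\zk=U(\sK)/C$ of the complement of a coordinate subspace
arrangement. The group $M=(\C^\times)^m/C$ acts on $\zk$ with
finitely many orbits. Their closures are the \emph{coordinate
submanifolds}, and the closed orbits are compact complex tori of
dimension~$\ell$. There is also a canonical $\ell$-dimensional
holomorphic foliation $\cF$ on~$\zk$.

\subsection{Transverse K\"ahler forms and earlier results}
Analytic subsets of $\zk$ have been studied by means of exact
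forms which are K\"ahler transversally to~$\cF$. This method was
used by Loeb and Nicolau~\cite{lo-ni} for $\ell=1$ and by
Meersseman~\cite{meer} for LVM manifolds. Panov, Ustinovskiy and
Verbitsky~\cite[Theorem~4.18]{puv} proved that no proper
irreducible analytic subset of positive dimension meets the open
orbit of $\zk$, under four assumptions:
\begin{itemize}
\item[(P1)] $\Ker A$ lies in no rational hyperplane;
\item[(P2)] $\Ker A$ has no nonzero rational vectors;
\item[(P3)] $\C^m$ is the only complex subspace $L\subset\C^m$
which contains $\mathfrak c=\Lie C$, meets $\overline{\mathfrak c}$
nontrivially, and has rational intersection with~$i\R^m$;
\item[(P4)] $\Sigma$ is \emph{weakly normal}, that is, it
subdivides the normal fan of an $n$-dimensional polytope.
\end{itemize}
By imposing hypotheses on every coordinate submanifold they deduced
that $\zk$ has only coordinate
subvarieties~\cite[Corollary~4.19]{puv}. Ustinovskiy~\cite{usti}
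carried the method over to manifolds with a maximal torus action,
again with restrictions on the fan.

Some convexity is inherent in this approach: Ishida~\cite{ishi17}
showed that $\cF$ is transverse K\"ahler only for polytopal fans.
Moreover, (P4) cannot be achieved by perturbing the data. The
three-dimensional fans of Fujino and Payne~\cite{fu-pa} carry no
nonlinear convex piecewise linear function, and by compactness this
property survives small perturbations of the generators.

For meromorphic functions more is known. Meersseman~\cite{meer}
bounded the algebraic dimension from below by the number of
independent invariant monomials, and proved equality in the absence
of indispensable points. A further case is
\cite[Corollary~4.16]{puv}. Recently Thiella~\cite{thie} proved
equality for all LVMB manifolds with $h^{1,0}=0$, and showed that
it can fail otherwise.

\subsection{Moment-angle manifolds and their analytic subsets}
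We remove both the convexity and the genericity assumptions. Let
$\Delta$ be the fan in $\R^m$ formed by the coordinate cones
$\cone(e_j\colon j\in I)$, $I\in\sK$, and let $|\Delta|$ be its
support. We call a rational subspace $E\subset\R^m$
\emph{admissible} if $Q=E\cap\Ker A$ is $J$-invariant and
$E\subset|\Delta|+Q$. The subtorus of $(\C^\times)^m$ corresponding
to $E$ then maps onto a closed subgroup $H_E\subset M$. Let
$\pi\colon M\to M/H_E$ be the projection. The following holds for
$\cZ=\zk$, and more generally for every compact complex manifold
$\cZ$ of Construction~\ref{main}.

\begingroup
\def\thetheorem{\ref{classif}}
\begin{theorem}
The irreducible analytic subsets of $\cZ$ which meet the open orbit
$M$ are exactly the closures of the sets $\pi^{-1}(g\,\phi(X))$.
Here $E$ is an admissible subspace, $g\in M/H_E$, $X$ is an
irreducible algebraic subvariety of a semiabelian variety~$S$, and
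$\phi\colon S\to M/H_E$ is a holomorphic homomorphism such that
every coset of $E$ belonging to $\phi_*(\trop X)\subset\R^m/E$ is
contained in $|\Delta|+Q$.
\end{theorem}
\addtocounter{theorem}{-1}
\endgroup

Since coordinate submanifolds are manifolds of the same kind, this
accounts for all analytic subsets. It leads to a necessary and
sufficient condition for the conclusion of
\cite[Theorem~4.18]{puv}, see Theorem~\ref{simple}. For the
conclusion of \cite[Corollary~4.19]{puv} the answer is particularly
simple, as the two evident obstructions turn out to be the only
ones.

\begingroup
\def\thetheorem{\ref{final}}
\begin{theorem}
Every irreducible analytic subset of positive dimension in $\zk$ is
a coordinate submanifold if and only if
\begin{itemize}
\item[(a)] $\Ker A$ lies in no rational hyperplane of $\R^m$, and
\item[(b)] the closed orbits have no proper analytic subsets of
positive dimension.
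\end{itemize}
\end{theorem}
\addtocounter{theorem}{-1}
\endgroup

Condition~(b) holds for almost all $J$, whatever the fan
(Corollary~\ref{generic}). Taken alone, it is equivalent to a
statement of Chow type: every irreducible analytic subset of
positive dimension is a union of leaves of $\cF$ and comes from an
algebraic subvariety of~$U(\sK)$ (Theorem~\ref{chow}).

We also prove, for an arbitrary fan, that each Fujiki class
$\mathcal C$ subvariety of $\zk$ lies in a compact complex torus
inside a leaf of $\cF$ (Theorem~\ref{fujiki}); containment in a
leaf was shown in \cite[Theorem~4.11]{puv} under~(P4). Finally,
Theorem~\ref{algdim} identifies the algebraic reduction of every
$\cZ$ with an explicit semiabelian variety. This gives the
algebraic dimension in the cases not covered by~\cite{thie}.

No metric on $\cZ$ is used. The jets of a subvariety $Y$, read in
the group $M$, are meromorphic functions on $Y$ which separate the
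orbits of its stabiliser. This idea is familiar from the Gauss map
in Ueno's theorem and from the work of Pillay and
Ziegler~\cite{pi-zi}. The specific difficulty here is that the
group law of $M$ need not extend meromorphically to $\cZ$, and even
a closed subgroup of $M$ may have non-analytic closure. We deal
with it by a properness criterion modelled on Tevelev's criterion
for subvarieties of algebraic tori~\cite{teve}.

\smallskip

Section~2 recalls the manifolds and describes the subgroups
of~$M$. Section~3 collects facts about maps with logarithmic
singularities. The main results are proved in Section~4. We freely
use resolution of singularities, Remmert's proper mapping theorem,
and the standard properties of the field $\C(Y)$ of meromorphic
functions on an irreducible compact complex
space~\cite[\S\S2--3]{ueno}. In particular, $\C(Y)$ is finitely
generated, and its elements are algebraically independent if and
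only if their differentials are linearly independent at some point.

\section{Basic constructions}
Let $T=(\C^\times)^m$, let $\T^m\subset T$ be the compact torus,
and put
\[
  \Log\colon T\to\R^m,\qquad
  \Log(z)=(-\log|z_1|,\ldots,-\log|z_m|).
\]

\begin{construction}\label{main}
Let $\Delta$ be a regular fan in $\R^m$, so that each of its cones
is generated by a part of a basis of~$\Z^m$. Let $U\supset T$ be
the corresponding smooth toric variety. It is covered by the charts
$U_\sigma\cong\C^k\times(\C^\times)^{m-k}$, where $\sigma\in\Delta$
and $k=\dim\sigma$. Suppose we are given
\begin{itemize}
\item[--] a linear map $A\colon\R^m\to N_\R\cong\R^n$ which maps
the support $|\Delta|$ bijectively onto $N_\R$, where
$m-n=2\ell>0$;
\item[--] a complex structure $J$ on the real vector space $\Ker A$.
\end{itemize}
Define
\[
  \mathfrak c=\{v+iJv\colon v\in\Ker A\},\qquad
  C=\exp\mathfrak c\subset T,\qquad \cZ=U/C.
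\]
Choosing $J$ is the same as choosing a complex subspace
$\mathfrak c\subset\C^m$ which the real part maps isomorphically
onto~$\Ker A$. When $\Delta$ consists of the coordinate cones
indexed by a simplicial complex $\sK$ (ghost vertices are allowed),
we have $U=U(\sK)$, and $\cZ=\zk$ is a \emph{complex moment-angle
manifold}.
\end{construction}

\begin{theorem}[{\cite[Theorem~3.3]{pa-us}, \cite{ishi19}}]
The group $C$ acts on $U$ freely and properly, and $\cZ$ is a
compact complex manifold of dimension $n+\ell$.
\end{theorem}

By~\cite{ishi19}, every compact connected complex manifold with a
maximal torus action is either of this form or a toric variety (the
case $\ell=0$). This includes all LVMB manifolds.

The projection $q\colon U\to\cZ$ is a holomorphic principal
$C$-bundle, hence a homotopy equivalence. We identify the open
orbit with the group $M=T/C$; then $\pi_1(M)=\Z^m$. Its complement
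$\partial\cZ$ is a divisor with simple normal crossings. The
logarithmic tangent bundle of $U$ is trivialised by $\Lie T$, and
$\mathfrak c$ spans the tangent spaces to the fibres of~$q$.
Therefore
\begin{equation}\label{logtriv}
  \text{the invariant holomorphic $1$-forms on $M$ trivialise }
  \Omega^1_\cZ(\log\partial\cZ).
\end{equation}
Since $\Log$ maps $C$ isomorphically onto $\Ker A$, the torus
$\T^m$ embeds in $M$ as the kernel of the surjective homomorphism
\[
  \mu\colon M\to N_\R,\qquad \mu(q(z))=A\Log(z).
\]
The closure of $\Log^{-1}(\sigma)$ in $U_\sigma$ is a product of
closed discs and circles. Hence the closure $P$ of
$\Log^{-1}(|\Delta|)$ in $U$ is compact.

\begin{construction}[Foliation and coordinate submanifolds]
Write $\langle\sigma\rangle$ for the linear span of a cone
$\sigma\in\Delta$. As $A$ is injective on $\sigma$, we have
$\langle\sigma\rangle\cap\Ker A=0$. Put $G=\exp(\Ker A\otimes\C)$.
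Then $G/C$ acts on $\cZ$ with discrete stabilisers, and its orbits
are the leaves of the foliation~$\cF$.

Each $\sigma\in\Delta$ defines a $T$-orbit closure in $U$, whose
image $\cZ_\sigma\subset\cZ$ is a \emph{coordinate submanifold}. It
is given by Construction~\ref{main} for the quotient fan
$\Delta/\sigma$ in $\R^m/\langle\sigma\rangle$ and the map
$\R^m/\langle\sigma\rangle\to N_\R/A\langle\sigma\rangle$, whose
kernel is identified with $(\Ker A,J)$. For a moment-angle manifold
each $\cZ_\sigma$ is again a moment-angle manifold. Every
irreducible analytic subset of $\cZ$ lies in a unique $\cZ_\sigma$
whose open orbit it meets.

If $\sigma$ is maximal, then
$\R^m=\langle\sigma\rangle\oplus\Ker A$. Since
$iv\equiv Jv\bmod\mathfrak c$ for $v\in\Ker A$, the map
$v\mapsto\exp(2\pi iv)$ induces an isomorphism
\begin{equation}\label{tori}
  (\Ker A,J)/\Lambda_\sigma\cong\cZ_\sigma,\qquad
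  \Lambda_\sigma=\Ker A\cap(\Z^m+\langle\sigma\rangle).
\end{equation}
These compact tori are the \emph{closed orbits}. Each of them is a
leaf of~$\cF$.
\end{construction}

For a rational subspace $E\subset\R^m$ we set
\[
  T_E=\exp(E\otimes\C),\qquad H_E=q(T_E),\qquad Q=E\cap\Ker A.
\]

\begin{lemma}\label{subgroups}
{\rm(a)} Suppose that $Q$ is $J$-invariant. Then $T_E\cap C$ is the
complex subgroup $C_Q=\{\exp(v+iJv)\colon v\in Q\}$, the group
$H_E$ is closed in $M$, and
\[
  H_E\cap\T^m=\exp(iE),\qquad
  \dim_\C H_E=\dim E-\tfrac12\dim Q.
\]

{\rm(b)} Let $H\subset M$ be a closed connected complex subgroup.
Then $H\cap\T^m=\exp(iE)$ and $\pi_1(H)=E\cap\Z^m$ for a rational
subspace $E$ with $J$-invariant~$Q$. We have $H_E\subset H$, with
equality if $\mu(H)\subset A(E)$.
\end{lemma}
\begin{proof}
(a) If $\exp(v+iJv)\in T_E$, then $v\in E$, as we see by
applying~$\Log$. Thus $T_E\cap C=C_Q$, which gives the dimension.
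Write $E=Q\oplus E'$. For $v\in Q$ we have
$q(\exp v)=q(\exp(-iJv))$, so $H_E=\exp(iE)\cdot q(\exp E')$. The
first factor is compact, and $\mu$ maps the second isomorphically
onto~$A(E)$. The remaining claims follow.

(b) The group $H/(H\cap\T^m)\cong\mu(H)$ is a vector space. Hence
$H\cap\T^m$ is connected and has the same fundamental group as~$H$.
So it is a subtorus $\exp(iE)$. The preimage of $\Lie H$ in $\C^m$
is a complex subspace which contains $\mathfrak c$ and meets
$i\R^m$ in~$iE$. It therefore contains $E\otimes\C$, and also
$iJv=(v+iJv)-v$ for $v\in Q$. Thus $H_E\subset H$ and $JQ=Q$.
Finally, $H_E$ contains $H\cap\Ker\mu$, and $\mu(H_E)=A(E)$.
\end{proof}

\section{Logarithmic maps}
Let $S$ be a connected commutative complex Lie group, written
multiplicatively. For $v\in\pi_1(S)$ let $t\mapsto t^v$ be the
unique holomorphic homomorphism $\C^\times\to S$ which takes the
unit circle to a loop of class~$v$. For $S=M$ we have
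\begin{equation}\label{mut}
  \mu(t^v)=-\log|t|\cdot Av.
\end{equation}

Let $B$ be a complex manifold and $D\subset B$ a divisor with
simple normal crossings. An \emph{adapted chart} at $b\in B$ is a
unit polydisc $O$ centred at $b$ in which
$D=\{t_1\cdots t_k=0\}$, $k\ge0$.

\begin{definition}
Let $f\colon B\setminus D\to S$ be holomorphic. Its
\emph{exponents} at $b$ are the images
$v_1,\ldots,v_k\in\pi_1(S)$ of small loops around the hyperplanes
$t_j=0$. We call $f$ \emph{logarithmic} if in every adapted chart
\[
  f=u\cdot t_1^{v_1}\cdots t_k^{v_k}
  \quad\text{with $u\colon O\to S$ holomorphic}.
\]
\end{definition}

\begin{lemma}\label{logmaps}
\begin{itemize}
\item[(a)] A map $f$ is logarithmic if and only if the pullbacks of
invariant holomorphic $1$-forms on $S$ have at most logarithmic
poles along~$D$.
\item[(b)] Let $(B',D')$ be another such pair, and
$p\colon B'\to B$ a holomorphic map with $p^{-1}(D)\subset D'$. If
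$f$ is logarithmic, then so is $f\circ p$. The converse holds if
$p$ is proper and surjective.
\item[(c)] Let $\nu\colon B\to\cZ$ be holomorphic, with
$\nu(B\setminus D)\subset M$. Then $\nu\colon B\setminus D\to M$ is
logarithmic. Its exponents at any point lie in a single cone of
$\Delta$, and they vanish at the points of $\nu^{-1}(M)$.
\end{itemize}
\end{lemma}
\begin{proof}
The map $u=f\prod t_j^{-v_j}$ is trivial on $\pi_1(O\setminus D)$,
so $u=\exp\tilde u$ for a holomorphic map
$\tilde u\colon O\setminus D\to\Lie S$.

(a) If $d\tilde u$ has logarithmic poles, then each
$t_j\,\partial\tilde u/\partial t_j$ is holomorphic on $O$, and the
Laurent series of $\tilde u$ has no negative powers. The other
direction is clear.

(b) In an adapted chart of $B'$, each $t_j\circ p$ is a unit times
a monomial. This gives the first claim. If $f\circ p$ is
logarithmic, then $u\circ p$ is logarithmic with zero exponents,
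and so extends holomorphically to $p^{-1}(O)$. The same holds for
$\tilde u\circ p$, which locally differs from a logarithm of this
extension by a constant. When $p$ is proper and surjective, it
follows that $\tilde u$ is locally bounded on $O$, and hence
extends.

(c) Locally $\nu$ lifts to a chart $U_\sigma$. Each coordinate of
the lift vanishes only on $D$, so it is a unit times a monomial in
$t_1,\ldots,t_k$. The monomial is trivial for the coordinates with
values in $\C^\times$. This means that the exponents lie
in~$\sigma$. Over $M$ we can take $\sigma=0$.
\end{proof}

A \emph{semiabelian variety} is an algebraic group $S$ which is an
extension of an abelian variety by an algebraic torus; we denote
this torus by~$S_0$. Every commutative complex Lie group extension
of an abelian variety by $(\C^\times)^r$ is algebraic, as both
kinds of extensions are classified by $(\mathrm{Pic}^0)^r$. We need
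the following facts about the quasi-Albanese map.

\begin{theorem}[{\cite{iita}, see also~\cite{no-wi}}]\label{alb}
Let $B$ be a smooth projective variety and $D\subset B$ a divisor
with simple normal crossings.
\begin{itemize}
\item[(a)] Every morphism from $B\setminus D$ to a semiabelian
variety $S$ is logarithmic, with exponents in $\pi_1(S_0)$.
\item[(b)] The quotient of $H^0(B,\Omega^1_B(\log D))^*$ by the
image of $H_1(B\setminus D;\Z)$ is a semiabelian variety, and
$b\mapsto\int_{b_0}^b$ is a morphism from $B\setminus D$ to it.
\end{itemize}
\end{theorem}

\begin{construction}[Tropicalisation]
Let $X$ be an irreducible closed algebraic subvariety of a
semiabelian variety~$S$. Choose $(B,D)$ as in Theorem~\ref{alb}
with a birational morphism $\alpha\colon B\setminus D\to X$, and
put
\[
  \trop X=\bigcup_{b\in B}\cone(\text{exponents of $\alpha$ at $b$})
  \subset\pi_1(S)\otimes\R.
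\]
This is a finite union of rational polyhedral cones. For an
algebraic torus it is the geometric tropicalisation of Hacking,
Keel and Tevelev~\cite{hkt}.

It does not depend on the choice of $(B,D,\alpha)$. Indeed, a germ
of holomorphic arc in $B$, not contained in $D$, defines a small
loop in~$S$. The classes of these loops are exactly the sums
$\sum c_jv_j$, where $v_j$ are the exponents at a point and
$c_j\in\Z_{\ge0}$. Each class is realised by an arc not contained
in a prescribed proper subvariety, namely
$t\mapsto(\lambda_1t^{c_1},\ldots,\lambda_kt^{c_k},
\lambda_{k+1},\ldots)$ with generic~$\lambda_j$. Such arcs can be
transferred to any other projective model.
\end{construction}

\section{Subvarieties, stabilisers and meromorphic functions}
Throughout this section $\cZ$ is as in Construction~\ref{main}.

\subsection{A construction of analytic subsets}

\begin{definition}
A rational subspace $E\subset\R^m$ is \emph{admissible} if
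$Q=E\cap\Ker A$ is $J$-invariant and $E\subset|\Delta|+Q$.
\end{definition}

Every rational subspace containing $\Ker A$ is admissible, because
$|\Delta|+\Ker A=\R^m$. So is every $J$-invariant rational subspace
of $\Ker A$, including~$0$.

\begin{lemma}\label{local}
Let $E$ be admissible, and let $v_1,\ldots,v_k\in\Z^m$ satisfy
\begin{equation}\label{conecond}
  \cone(v_1,\ldots,v_k)+E\subset|\Delta|+Q.
\end{equation}
Let $O\subset\C^k$ be the open unit polydisc. Then the set
\[
  \{(t,\,t_1^{v_1}\cdots t_k^{v_k}h)\colon
  t\in O\cap(\C^\times)^k,\ h\in H_E\}
\]
has analytic closure in $O\times\cZ$.
\end{lemma}
\begin{proof}
The points $(t,\,t_1^{v_1}\cdots t_k^{v_k}z)$ with
$t\in(\C^\times)^k$, $z\in T_E$ form an algebraic subtorus
$V^\circ$ of $(\C^\times)^k\times T$. Its closure $V$ in
$\C^k\times U$ is an algebraic subvariety, invariant under
$C_Q\subset T_E$. Being closed in $C$, the group $C_Q$ acts on $U$
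freely and properly. Hence $V'=(V\cap(O\times U))/C_Q$ is a closed
analytic subset of the complex manifold $O\times(U/C_Q)$.

If $(t,z)\in V^\circ$ and $t\in O$, then $\Log z\in|\Delta|+Q$
by~\eqref{conecond}. Since $\Log C_Q=Q$, the orbit $C_Qz$ meets the
compact set~$P$. Therefore $V'\subset O\times P'$, where $P'$ is
the image of $P$ in $U/C_Q$. So the natural map
$V'\to O\times\cZ$ is proper. Its image is analytic, and it is the
closure in question.
\end{proof}

Let $E$ be admissible and let $\pi\colon M\to M/H_E$ be the
projection. By Lemma~\ref{subgroups} we have
$\pi_1(M/H_E)=\Z^m/(E\cap\Z^m)$. A homomorphism
$\phi\colon S\to M/H_E$ therefore induces a linear map
$\phi_*\colon\pi_1(S)\otimes\R\to\R^m/E$.

\begin{proposition}\label{suff}
Let $E$ be admissible, $g\in M/H_E$, and let $X$ be an irreducible
algebraic subvariety of a semiabelian variety~$S$. Let
$\phi\colon S\to M/H_E$ be a holomorphic homomorphism such that
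\begin{equation}\label{tropcond}
  v+E\subset|\Delta|+Q\quad\text{whenever}\quad
  v+E\in\phi_*(\trop X).
\end{equation}
Then the closure of $\pi^{-1}(g\,\phi(X))$ in $\cZ$ is an
irreducible analytic subset.
\end{proposition}
\begin{proof}
Take $\alpha\colon B\setminus D\to X$ as in the definition of
$\trop X$. The map $f=g\cdot(\phi\circ\alpha)$ is logarithmic. Put
\[
  \Gamma=\{(b,y)\in(B\setminus D)\times M\colon\pi(y)=f(b)\}.
\]
In an adapted chart $O$ we can write
$f=\pi(u\,t_1^{v_1}\cdots t_k^{v_k})$ with $v_j\in\Z^m$ and
$u\colon O\to M$ holomorphic; here we use that $O$ is simply
connected to lift a map through the Lie algebras.
By~\eqref{tropcond}, the $v_j$ satisfy~\eqref{conecond}. The
automorphism $(t,y)\mapsto(t,u(t)^{-1}y)$ of $O\times\cZ$ takes the
part of $\Gamma$ over $O$ to the product of a polydisc and the set
of Lemma~\ref{local}. Thus the closure $\overline\Gamma$ is
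analytic in $B\times\cZ$. It is irreducible, since the connected
manifold $\Gamma$ is open and dense in it. Its projection to $\cZ$
is an irreducible analytic subset, equal to the closure of
$\pi^{-1}(f(B\setminus D))$. It remains to note that
$\alpha(B\setminus D)$ is dense in $X$ and $\pi$ is open.
\end{proof}

\subsection{Stabilisers and the classification}
Let $Y\subset\cZ$ be an irreducible analytic subset which
meets~$M$. Its stabiliser is the intersection of the analytic sets
$y^{-1}(Y\cap M)$ over $y\in Y\cap M$, so it is a closed complex
subgroup of~$M$.

\begin{lemma}\label{jets}
If $H$ is the identity component of the stabiliser of $Y$, then
\begin{equation}\label{trdeg}
  \trdeg\C(Y)^H=\dim Y-\dim H.
\end{equation}
\end{lemma}
\begin{proof}
Put $d=\dim Y$ and $r=\trdeg\C(Y)^H$. Differentials of invariant
functions vanish on $\Lie H$, so $r\le d-\dim H$.

Choose a basis $\omega_1,\ldots,\omega_{n+\ell}$ of invariant
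holomorphic $1$-forms on $M$ such that
$\omega_1\wedge\cdots\wedge\omega_d$ is nowhere zero on a nonempty
smooth open subset $Y'$ of $Y\cap M$. By~\eqref{logtriv} these
forms are meromorphic on~$\cZ$. Hence the relations on $Y$
\[
  d\psi=\sum_{s=1}^d(\partial_s\psi)\,\omega_s,\qquad
  \omega_j=\sum_{s=1}^d\psi_{js}\,\omega_s\quad(j>d)
\]
define derivations $\partial_s$ of $\C(Y)$ and functions
$\psi_{js}\in\C(Y)$. All iterated derivatives
$\partial^\gamma\psi_{js}$ are $H$-invariant and holomorphic
on~$Y'$.

Let $w_j$ be the coordinates near the identity of $M$ which vanish
there and satisfy $dw_j=\omega_j$. For $y\in Y'$, the germ of
$y^{-1}Y$ at the identity is a graph $w_j=F_j(w_1,\ldots,w_d)$,
$j>d$. We have $F_j(0)=0$, and the derivatives of $F_j$ at $0$ are
the numbers $\partial^\gamma\psi_{js}(y)$. If all these numbers
agree for two points $y,y'\in Y'$, then the irreducible sets
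$y^{-1}Y$ and $y'^{-1}Y$ have a common germ. So they coincide, and
$y'y^{-1}$ stabilises~$Y$.

Let $\psi_1,\ldots,\psi_r$ be a transcendence basis of $\C(Y)^H$.
Near a suitable point of $Y'$ these functions define a submersion,
with connected fibres of dimension $d-r$. For every
$\psi\in\C(Y)^H$ we have
$d\psi\wedge d\psi_1\wedge\cdots\wedge d\psi_r=0$, so all
$\partial^\gamma\psi_{js}$ are constant on these fibres. Each fibre
therefore lies in a coset of the stabiliser, and $d-r\le\dim H$.
\end{proof}

The next statement is the main technical step. We allow $H$ to be
smaller than the stabiliser, in view of the application to
meromorphic functions.

\begin{proposition}\label{nec}
Let $H\subset M$ be a closed connected complex subgroup which
preserves $Y$ and satisfies~\eqref{trdeg}. Then $H=H_E$ for an
admissible subspace $E$, and
\[
  Y\cap M=\pi^{-1}(g\,\phi(X))
\]
for some $g$, $X\subset S$ and $\phi$ as in
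Proposition~{\rm\ref{suff}}. Moreover, there are a resolution
$\nu\colon\widetilde Y\to Y$ and a holomorphic map
$\beta\colon\nu^{-1}(M)\to X$ such that
\begin{itemize}
\item[(a)] $\pi\circ\nu=g\cdot(\phi\circ\beta)$, and $\beta^*$
identifies $\C(X)$ with $\C(Y)^H$;
\item[(b)] $\beta$ is logarithmic, with exponents in $\pi_1(S_0)$;
\item[(c)] $\beta^*$ is injective on invariant holomorphic
$1$-forms of~$S$.
\end{itemize}
\end{proposition}
\begin{proof}
We first construct an algebraic model of $Y/H$, then establish the
polyhedral conditions, and finally pass to the quasi-Albanese
variety. Write $\pi\colon M\to M/H$ for the projection.

\smallskip

\emph{Step 1.} The field $\C(Y)^H$ is finitely generated. It is
algebraically closed in $\C(Y)$, being the common kernel of the
derivations from $\Lie H$. Choose a smooth projective variety $B$
with this function field, and a resolution
$\nu\colon\widetilde Y\to Y$ on which the induced map
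$p\colon\widetilde Y\to B$ is holomorphic. Then $p$ is surjective,
and its fibres $F_b$ are connected by the Stein factorisation.

Let $Y'\subset Y\cap M$ be the complement of a proper analytic
subset of $Y$, such that $\nu$ is an isomorphism over~$Y'$. We
regard $Y'$ as a subset of~$\widetilde Y$. Let $B^\circ\subset B$
be a nonempty Zariski open set over which $p$ is a submersion and
all fibres meet~$Y'$. For $b\in B^\circ$, the manifold $F_b\cap Y'$
is connected and dense in~$F_b$. It has dimension $\dim H$
by~\eqref{trdeg}, and the vector fields from $\Lie H$ are tangent
to it. So it is an open subset of a coset $f(b)\in M/H$. Its
closure in $M$ is the analytic set $\nu(F_b)\cap M$, which must
then be the whole coset:
\begin{equation}\label{fibre}
  \nu(F_b)\cap M=\pi^{-1}(f(b))\quad\text{for }b\in B^\circ.
\end{equation}
The map $f\colon B^\circ\to M/H$ is holomorphic, since $p$ has
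local sections with values in~$Y'$. It is injective,
since~\eqref{fibre} recovers $F_b\cap Y'$ from~$f(b)$.

Put $\widetilde Y^\circ=p^{-1}(B^\circ)\cap\nu^{-1}(M)$. After
modifying $B$ and $\widetilde Y$ outside $B^\circ$ and
$\widetilde Y^\circ$, we may assume that $B\setminus B^\circ$ and
$\widetilde Y\setminus\widetilde Y^\circ$ are divisors with simple
normal crossings. On $\widetilde Y^\circ$ we have
$f\circ p=\pi\circ\nu$, so $f$ is logarithmic by
Lemma~\ref{logmaps}\,(b),\,(c).

\smallskip

\emph{Step 2.} Let $E$ be the rational subspace attached to $H$ by
Lemma~\ref{subgroups}\,(b). In an adapted chart $O\subset B$ write
$f=\pi(u\,t_1^{v_1}\cdots t_k^{v_k})$, with $v_j\in\Z^m$ and
$u\colon O\to M$ holomorphic. Take $v=\sum\lambda_jv_j$ with all
$\lambda_j\ge0$, and take any $a\in\mu(H)$. We claim that
\begin{equation}\label{claim}
  \text{there is $w\in|\Delta|$ such that $w-v\in E$ and }
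  Aw=Av+a.
\end{equation}

For $r=1,2,\ldots$ let $b_r\in O\cap B^\circ$ be the point with
$t_j=\frac12e^{-r\lambda_j}$ for $j\le k$ and $t_j=0$ for $j>k$.
Choose $h_r\in H$ with $\mu(h_r)=ra$. By~\eqref{fibre} there is a
point $y_r\in\widetilde Y^\circ$ with
\[
  p(y_r)=b_r,\qquad
  \nu(y_r)=u(b_r)\,t_1(b_r)^{v_1}\cdots t_k(b_r)^{v_k}\,h_r.
\]
The $b_r$ stay in a compact subset of $O$, so~\eqref{mut} gives
\begin{equation}\label{limits}
  \tfrac1r\,\mu(\nu(y_r))\to Av+a,\qquad
  -\tfrac1r\log|t_j(b_r)|\to\lambda_j.
\end{equation}
Since $\widetilde Y$ is compact, we may pass to a subsequence along
which $y_r$ converges. In a small adapted chart at the limit point,
with divisor $x_1\cdots x_{k'}=0$, we have
\[
  \nu=u'\cdot\prod_sx_s^{w_s},\qquad
  t_j\circ p=\text{unit}\cdot\prod_sx_s^{c_{sj}}\quad(j\le k),
\]
where all $w_s$ lie in one cone of $\Delta$ by
Lemma~\ref{logmaps}\,(c). Comparing the exponents of $\pi\circ\nu$
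and $f\circ p$, we obtain $w_s\equiv\sum_jc_{sj}v_j\bmod E$.

Put $c_s=(c_{s1},\ldots,c_{sk})$ and
$\xi_s(r)=-\frac1r\log|x_s(y_r)|\ge0$. Then~\eqref{limits} says
that
\[
  \sum_s\xi_s(r)\,(Aw_s,c_s)\to(Av+a,\lambda)
  \quad\text{in }N_\R\oplus\R^k.
\]
A finitely generated cone is closed, so
$(Av+a,\lambda)=\sum_s\xi_s\,(Aw_s,c_s)$ for some $\xi_s\ge0$. The
vector $w=\sum_s\xi_sw_s$ satisfies~\eqref{claim}.

Taking $v=0$ in~\eqref{claim} we get $\mu(H)\subset A(E)$, and
therefore $H=H_E$. Taking $a=Ae$ with $e\in E$ we get
$v+e-w\in E\cap\Ker A=Q$. Thus~\eqref{conecond} holds in every
adapted chart of~$B$. In particular, $E$ is admissible.

\smallskip

\emph{Step 3.} Let $\alpha\colon B^\circ\to S$ be the morphism of
Theorem~\ref{alb}\,(b). By Lemma~\ref{logmaps}\,(a), $f^*$ takes
invariant forms on $M/H$ to logarithmic forms on~$B$. The dual
linear map takes periods to periods. It therefore defines a
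holomorphic homomorphism $\phi\colon S\to M/H$, and
$f=g\cdot(\phi\circ\alpha)$ with $g=f(b_0)$.

The lattice $\pi_1(S_0)\cap\Ker\phi_*$ is saturated in
$\pi_1(S_0)$, and $\phi$ is trivial on the corresponding algebraic
subtorus of~$S_0$. We replace $S$ by its quotient by this subtorus.
Now $\phi_*$ is injective on $\pi_1(S_0)$, and $\alpha^*$ is still
injective on invariant forms.

Let $X$ be the closure of $\alpha(B^\circ)$. As $f$ is injective,
so is $\alpha$, and $\alpha\colon B^\circ\to X$ is birational.
Condition~\eqref{tropcond} holds by Step~2. The map
$\beta=\alpha\circ p$ is logarithmic on $\widetilde Y^\circ$, with
exponents in $\pi_1(S_0)$. The images of these exponents under
$\phi_*$ are the exponents of $\pi\circ\nu$, which vanish at the
points of $\nu^{-1}(M)$. Hence the exponents of $\beta$ vanish
there too, and $\beta$ extends holomorphically to $\nu^{-1}(M)$.
This proves (a)--(c), and also the inclusion
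$\pi(Y\cap M)\subset g\,\phi(X)$. The reverse inclusion holds
because $\pi(Y\cap M)$ is closed and contains
$g\,\phi(\alpha(B^\circ))$.
\end{proof}

Proposition~\ref{suff}, Lemma~\ref{jets} and Proposition~\ref{nec}
together give the classification.

\begin{theorem}\label{classif}
The irreducible analytic subsets of $\cZ$ which meet the open orbit
$M$ are exactly the closures of the sets $\pi^{-1}(g\,\phi(X))$.
Here $E$ is an admissible subspace, $g\in M/H_E$, $X$ is an
irreducible algebraic subvariety of a semiabelian variety~$S$, and
$\phi\colon S\to M/H_E$ is a holomorphic homomorphism
satisfying~\eqref{tropcond}.

For a given subset $Y$, the data can be chosen so that $H_E$ is the
identity component of the stabiliser of $Y$,
$\dim X=\dim Y-\dim H_E$, and $Y\cap M=\pi^{-1}(g\,\phi(X))$.
\end{theorem}

\begin{corollary}\label{closure}
A closed connected complex subgroup of $M$ has analytic closure in
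$\cZ$ if and only if it equals $H_E$ for an admissible
subspace~$E$.
\end{corollary}
\begin{proof}
Such a subgroup is the stabiliser of its closure. For the converse
take $S$ to be a point.
\end{proof}

\begin{example}[Square of a Hopf surface]
The data $a_1=1$, $a_2=-1$, $a_3=0$ (a ghost vertex) and
$J(e_1+e_2)=e_3$ define a Hopf surface. Let $\cZ$ be its square,
with indices $4,5,6$ for the second factor. The leaves of $\cF$ are
the fibres of $\cZ\to\C P^1\times\C P^1$. The subspace
\[
  E=Q=\langle e_1+e_2+e_4+e_5,\ e_3+e_6\rangle
\]
is admissible, and $H_E$ is an elliptic curve. Take $S=T/T_E$, and
let $\phi$ be the natural map. Let $(f_1,f_2)$ and $(f_4,f_5)$ be
two coprime pairs of binary forms, all of the same positive degree.
Then $(f_1,f_2,1,f_4,f_5,1)$ parametrises a curve $X\subset S$. The
exponents are the vectors of vanishing orders at points of
$\C P^1$, and they lie in $|\Delta|$ by coprimality. We obtain a
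surface in $\cZ$ which is neither contained in a leaf nor a union
of leaves.

The subspace $E'=E+\langle e_2+2e_5\rangle$ has the same $Q$, so
$H_{E'}$ is a closed complex subgroup of~$M$. However,
$-e_2-2e_5\notin|\Delta|+Q$, and the closure of $H_{E'}$ in $\cZ$
is not analytic.
\end{example}

\subsection{Subvarieties of Fujiki class $\mathcal C$}
An irreducible compact complex space is of \emph{Fujiki class
$\mathcal C$} if it has a K\"ahler resolution. Moishezon spaces are
of this class. We call the fan $\Delta$ \emph{pointed} if some
linear function is positive on $|\Delta|\setminus\{0\}$. For a
moment-angle manifold, $\Delta$ and all $\Delta/\sigma$ are
pointed: take the sum of the coordinates.

\begin{theorem}\label{fujiki}
Assume that $\Delta$ is pointed, and let $Y\subset\cZ$ be an
irreducible analytic subset which meets~$M$. The following are
equivalent:
\begin{itemize}
\item[(a)] $Y$ is of Fujiki class $\mathcal C$;
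\item[(b)] $Y\subset M$;
\item[(c)] $Y$ lies in a coset of a compact torus $H_E$, where $E$
is a $J$-invariant rational subspace of $\Ker A$.
\end{itemize}
In particular, every Fujiki class $\mathcal C$ subvariety of a
complex moment-angle manifold lies in a compact complex torus
inside a leaf of~$\cF$.
\end{theorem}
\begin{proof}
(a)$\Rightarrow$(b). Choose an integral linear function which is
positive on $|\Delta|\setminus\{0\}$. The corresponding character
of $T$ extends to a holomorphic function on $U$ with zero set
$U\setminus T$. Its divisor descends to an effective divisor on
$\cZ$ with support $\partial\cZ$. The cohomology class of this
divisor is zero, since $q$ is a homotopy equivalence. Its pullback
to a K\"ahler resolution of $Y$ is an effective divisor of volume
zero, and is therefore empty.

(b)$\Rightarrow$(c). The products $(YY^{-1})^k\subset M$ form an
increasing sequence of compact irreducible analytic sets. The
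sequence stabilises at a compact connected complex subgroup $H$,
and $Y$ lies in a coset of~$H$. Since $\mu(H)=0$,
Lemma~\ref{subgroups}\,(b) gives $H=H_E$ with $E\subset\Ker A$
invariant under~$J$.

The implication (c)$\Rightarrow$(a) is clear. For the last claim,
pass to the smallest coordinate submanifold containing the
subvariety, and note that $H_E\subset G/C$.
\end{proof}

\begin{corollary}\label{curves}
The fan $\Delta$ is pointed if and only if no rational curve in
$\cZ$ meets~$M$.
\end{corollary}
\begin{proof}
A compact torus contains no rational curves, which gives one
direction. If $\Delta$ is not pointed, then by Gordan's theorem
there are nonzero integer vectors $v_1,\ldots,v_s$ on rays of
$\Delta$ with $v_1+\cdots+v_s=0$, $s\ge1$. The map
$t\mapsto\prod_j(t-j)^{v_j}$ extends to $\C P^1\to U$. Its
composition with $q$ takes $\infty$ to $M$ and $1$ to
$\partial\cZ$, so it is not constant.
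\end{proof}

\subsection{Algebraic reduction and divisors}
Let $E_1$ be a rational subspace containing $|\Delta|$, such that
$Q_1=E_1\cap\Ker A$ is $J$-invariant. Then $\mu(H_{E_1})=N_\R$. So
$M/H_{E_1}$ is the compact torus $\R^m/(E_1+\Z^m)$, with the
complex structure induced by $J$ on $\R^m/E_1\cong\Ker A/Q_1$. We
call $E_1$ \emph{abelian} if this torus is an abelian variety. For
instance, $\R^m$ is abelian.

\begin{theorem}\label{algdim}
There is a smallest abelian subspace~$E_1$. Let $E$ be the smallest
rational subspace containing $E_1\cap\Ker A$. Then $S=M/H_E$ is a
semiabelian variety with $S_0=T_{E_1}/T_E$, and the meromorphic
functions on $\cZ$ are exactly the pullbacks of rational functions
on~$S$. The algebraic dimension of $\cZ$ is
\[
  a(\cZ)=\tfrac12(m-\dim E_1)+(\dim E_1-\dim E).
\]
\end{theorem}
\begin{proof}
First let $E_1$ be any abelian subspace, and define $E$ as in the
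statement. Then $E\cap\Ker A=Q_1$. By Lemma~\ref{subgroups}\,(a),
$M/H_E$ is an extension of the abelian variety $M/H_{E_1}$ by
$T_{E_1}/T_E$, so it is a semiabelian variety. By
Lemma~\ref{logmaps}\,(c), near any point of $\cZ$ the projection
$M\to M/H_E$ has the form $u\prod t_j^{v_j}$ with
$v_j\in|\Delta|\subset E_1$. The homomorphisms $t\mapsto t^{v_j}$
take values in $T_{E_1}/T_E$ and are algebraic. Hence
\begin{equation}\label{incl}
  \C(M/H_E)\subset\C(\cZ),
\end{equation}
where the left side is the field of rational functions.

Now let $H$ be the identity component of the group of those
$g\in M$ which act trivially on $\C(\cZ)$. It is a closed complex
subgroup. For $y\in M$, consider the common kernel in $\Lie M$ of
the differentials at $y$ of all $\psi\in\C(\cZ)$ holomorphic
at~$y$. It does not depend on $y$, because $\C(\cZ)$ is invariant
under translations. So it equals $\Lie H$. At a general point its
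codimension is $a(\cZ)$. Thus Proposition~\ref{nec} applies to
$Y=\cZ$ and~$H$. We obtain $H=H_{E'}$ and a map $\beta$ to a
semiabelian variety~$S$.

The map $\nu$ is an isomorphism outside a subset of codimension at
least two in~$\cZ$. Hence the pullbacks under $\beta$ of invariant
forms define sections of $\Omega^1_\cZ(\log\partial\cZ)$, and they
are invariant by~\eqref{logtriv}. So, up to a translation, $\beta$
is induced by a homomorphism $\rho\colon M\to S$. It is surjective
by Proposition~\ref{nec}\,(c). By Proposition~\ref{nec}\,(a) its
kernel is $H$, and $\rho^*\C(S)=\C(\cZ)$.

Let $E_1$ be the subspace attached to $\rho^{-1}(S_0)$ by
Lemma~\ref{subgroups}\,(b), so that $E_1/E'=\pi_1(S_0)\otimes\R$.
The generators of the rays of $\Delta$ are the classes of loops
around the components of $\partial\cZ$. They lie in $E_1$ by
Proposition~\ref{nec}\,(b). Therefore $A(E_1)=N_\R$,
$\rho^{-1}(S_0)=H_{E_1}$, and $E_1$ is abelian. Comparing
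$\dim S_0=\dim E_1-\dim E'$ with the dimension formula of
Lemma~\ref{subgroups}\,(a), we see that $E'\cap\Ker A=Q_1$. Thus
$E\subset E'$. On the other hand $H_{E'}\subset H_E$
by~\eqref{incl}, so $E=E'$. The same inclusion~\eqref{incl} shows
that the isomorphism $S\to M/H_E$ is algebraic.

Finally, let $E_2$ be any abelian subspace. By~\eqref{incl}, the
projection $M\to M/H_{E_2}$ factors through an algebraic
homomorphism from $S$ to this abelian variety. Such a homomorphism
is trivial on $S_0$, so $E_1\subset E_2$.
\end{proof}

\begin{corollary}
Let $a_0$ be the dimension of the space of rational linear
functions vanishing on $\Ker A$. Then $a(\cZ)=a_0$ if and only if
$\R^m$ is the only abelian subspace. All irreducible divisors of
$\cZ$ are coordinate if and only if, in addition, $a_0=0$.
\end{corollary}
\begin{proof}
If $E_1=\R^m$, then $a(\cZ)=m-\dim E=a_0$. In general
$E_1+\Ker A=\R^m$, so rational linear functions vanishing on
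$\Ker A$ restrict injectively to $E_1/E$. Hence
$a(\cZ)\ge a_0+\frac12(m-\dim E_1)$. If $a(\cZ)=0$, then $\cZ$ has
finitely many irreducible divisors~\cite{fi-fo}, and they are
preserved by the connected group~$M$. If $a(\cZ)>0$, then some
level set of a meromorphic function is a divisor meeting~$M$.
\end{proof}

\begin{remark}
An abelian subspace $E_1\ne\R^m$ gives a holomorphic map from $\cZ$
onto a nontrivial abelian variety. So there is none if
$h^{1,0}(\cZ)=0$, and we recover Thiella's formula~\cite{thie}.
\end{remark}

\subsection{Manifolds with few subvarieties}
We begin with subvarieties through a general point.

\begin{theorem}\label{simple}
Assume that $\dim\cZ\ge2$. The following are equivalent:
\begin{itemize}
\item[(a)] every irreducible analytic subset $Y\subsetneq\cZ$ of
positive dimension lies in a proper coordinate submanifold;
\item[(b)] the only admissible subspaces are $0$ and $\R^m$, the
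fan $\Delta$ is pointed, and $\cZ$ is not an abelian variety.
\end{itemize}
For a moment-angle manifold with $n>0$, the last two conditions
in~{\rm(b)} hold automatically.
\end{theorem}
\begin{proof}
The implication (a)$\Rightarrow$(b) follows from
Corollaries~\ref{closure} and~\ref{curves}, and from the existence
of curves through every point of an abelian variety.

Assume~(b), and suppose that $Y$ meets~$M$. By
Theorem~\ref{classif}, the identity component of its stabiliser is
trivial or equal to $M$, and the latter is impossible as
$Y\ne\cZ$. So $Y$ is Moishezon by Lemma~\ref{jets}. By
Theorem~\ref{fujiki} and its proof, $Y\subset M$, and for large $k$
the set $(YY^{-1})^k$ is a compact torus $H_E$ with $E\ne0$
admissible. Hence $\cZ=M=H_E$. This torus is a holomorphic image of
$Y^{2k}$, so it is Moishezon, and therefore an abelian variety.
This is a contradiction.

If $n>0$, then $\zk\ne M$, so $\zk$ is not K\"ahler by
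Theorem~\ref{fujiki}.
\end{proof}

\begin{remark}
Let $E\ne0$ be admissible for a moment-angle manifold. Then
$Q\ne0$, since $|\Delta|$ contains no line. The subspace
$L=(E\otimes\C)+\mathfrak c$ contains the vectors
$v-iJv\in\overline{\mathfrak c}$ for $v\in Q$, and
$L\cap i\R^m=iE$. So (P3) forces $E=\R^m$. For $n>0$, the
conclusion of \cite[Theorem~4.18]{puv} thus follows from (P3)
alone.
\end{remark}

When all coordinate submanifolds are considered together, the
admissible subspaces are controlled by the tori~\eqref{tori}.

\begin{lemma}\label{subtorus}
If $E$ is admissible, then $Q$ is the tangent space of a complex
subtorus of some closed orbit~$\cZ_\sigma$.
\end{lemma}
\begin{proof}
The space $E$ is covered by the finitely many subspaces
$\langle\sigma\rangle+Q$ with $\sigma$ maximal, so it lies in one
of them. Then $Q$ and $E$ have the same image in
$\R^m/\langle\sigma\rangle$, and this image is rational. In other
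words, the $J$-invariant subspace $Q$ is spanned by vectors
of~$\Lambda_\sigma$.
\end{proof}

\begin{theorem}\label{chow}
The following are equivalent:
\begin{itemize}
\item[(a)] every irreducible analytic subset of positive dimension
in $\cZ$ has the form $V/C$ for a $G$-invariant algebraic
subvariety $V\subset U$;
\item[(b)] every such subset is a union of leaves of~$\cF$;
\item[(c)] the closed orbits have no proper analytic subsets of
positive dimension, and all fans $\Delta/\sigma$,
$\sigma\in\Delta$, are pointed.
\end{itemize}
\end{theorem}
\begin{proof}
Clearly (a) implies~(b). Assume~(b). A closed orbit is a single
leaf, which gives the first part of~(c). An irreducible compact
curve which is a union of leaves is one orbit of $G/C$, hence an
elliptic curve. So $\cZ$ has no rational curves, and the second
part of~(c) follows from Corollary~\ref{curves} applied to
each~$\cZ_\sigma$.

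Now assume~(c), and let $Y$ be irreducible of positive dimension.
Condition~(c) passes to coordinate submanifolds, so we may suppose
that $Y$ meets~$M$. By Lemma~\ref{subtorus}, each admissible
subspace $E$ has $Q=0$ or $Q=\Ker A$. In the first case
$E\subset|\Delta|$, and $E=0$ because $\Delta$ is pointed. Thus
\begin{equation}\label{dich}
  \text{every nonzero admissible subspace contains }\Ker A.
\end{equation}

Present $Y$ as in Theorem~\ref{classif}, with $H_E$ the identity
component of the stabiliser. Suppose that $E=0$. Then $Y$ is
Moishezon. By Theorem~\ref{fujiki} it lies in a coset of a compact
torus $H_{E'}$ with $0\ne E'\subset\Ker A$ admissible.
By~\eqref{dich} we have $H_{E'}=G/C$. This torus is a finite
covering of a closed orbit, so it has no proper analytic subsets of
positive dimension. Then $Y$ is the whole coset, contrary to $E=0$.

Hence $\Ker A\subset E$. It follows that $G\subset T_E$, and
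$M/H_E=T/T_E$ is an algebraic torus. The map
$f=g\cdot(\phi\circ\alpha)\colon B\setminus D\to T/T_E$ from the
proof of Proposition~\ref{suff} is logarithmic. Its coordinates are
therefore meromorphic on the projective variety $B$, and $f$ is a
morphism. The closure of its image, which is $\pi(Y\cap M)$, is
then an algebraic subvariety of $T/T_E$. We take for $V$ the
closure in $U$ of the preimage of this subvariety in~$T$.
\end{proof}

For a moment-angle manifold with $\ell=1$ condition~(c) always
holds; this is the case treated by Loeb and
Nicolau~\cite{lo-ni}, see also \cite[Theorem~4.13]{puv}.

\begin{theorem}\label{final}
Every irreducible analytic subset of positive dimension in $\zk$ is
a coordinate submanifold if and only if
\begin{itemize}
\item[(a)] $\Ker A$ lies in no rational hyperplane of $\R^m$, and
\item[(b)] the closed orbits have no proper analytic subsets of
positive dimension.
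\end{itemize}
The same holds for any $\cZ$ of Construction~{\rm\ref{main}}, with
the additional condition that all fans $\Delta/\sigma$ are pointed.
\end{theorem}
\begin{proof}
Condition~(a) means that $G$ is Zariski dense in~$T$. A
$G$-invariant algebraic subvariety of $U$ is then $T$-invariant, so
the conditions are sufficient by Theorem~\ref{chow}.

Conversely, coordinate submanifolds are unions of leaves, so (b)
and pointedness are necessary by the same theorem. A rational
hyperplane $E\supset\Ker A$ would be admissible. The closure of
$H_E$ would be a proper analytic subset of dimension at least
$\ell$ meeting~$M$. Hence (a) is necessary as well.
\end{proof}

\begin{corollary}\label{generic}
Fix any data $\{\sK;a_1,\ldots,a_m\}$ defining a complete
simplicial fan, with $m-n=2\ell>0$. For almost all complex
structures $J$ on $\Ker A$, the irreducible analytic subsets of
positive dimension in $\zk$ are exactly the quotients of
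irreducible $G$-invariant algebraic subvarieties of $U(\sK)$. If
$\Ker A$ lies in no rational hyperplane, which is the case for
almost all $A$, they are exactly the coordinate submanifolds.
\end{corollary}
\begin{proof}
We only need the classical fact that, for almost all $J$, the
finitely many tori~\eqref{tori} have no proper analytic subsets of
positive dimension. We recall the argument. The lattices
$\Lambda_\sigma$ do not depend on~$J$. A subvariety of codimension
$k$, $0<k<\ell$, gives a nonzero class
$\eta\in\bigwedge^{2k}(\Ker A)^*$ of type $(k,k)$, integral with
respect to some~$\Lambda_\sigma$. There are countably many integral
classes. Being of type $(k,k)$ means that $\eta$ is annihilated by
$J\in\mathfrak{sl}(\Ker A)$, which is a real analytic condition
on~$J$. A connected component of the space of complex structures
spans a nonzero ideal of $\mathfrak{sl}(\Ker A)$, hence the whole
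Lie algebra, and this Lie algebra has no nonzero invariants in
$\bigwedge^{2k}(\Ker A)^*$. So for each $\eta$ the condition
defines a set of measure zero.
\end{proof}

\end{document}
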